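\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathbb Y}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ddim}{\operatorname{dim}_{q,t}}
\newcommand{\tdim}{\operatorname{dim}_{t,q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Row deletion and Macdonald coherent measures]
{Row deletion and the law of large numbers\\ for Macdonald coherent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Gorin's theorem that the rescaled rows and columns of a
random Young diagram with a Macdonald coherent distribution, $0\le q,t<1$,
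concentrate exponentially around the Thoma parameters. The proof rests on one
two-sided inequality, which deletes the first row of the diagram together with one
parameter of the specialization and follows by comparing the branching rule with
the Pieri rule. All specializations are handled at once, and the constants in the
resulting bound do not depend on the specialization.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{History of the problem}
By the theorem of Edrei and Thoma \cite{Edr52,Tho64}, an extreme character of the
infinite symmetric group is encoded by two sequences $(\alpha_i)$ and $(\beta_j)$.
Vershik and Kerov \cite{VK81} gave these numbers a probabilistic meaning: the
character defines a random Young diagram with $n$ boxes, whose $i$th row and $j$th
column have lengths close to $\alpha_i n$ and $\beta_j n$.

Both results can be phrased in terms of Schur functions, and so both suggest
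questions about Macdonald functions. The analogue of the classification was
conjectured by Kerov \cite{Ker92} and established by Matveev \cite{Mat19}. The
analogue of the law of large numbers was stated as a conjecture by Bufetov and
Petrov \cite[Conjecture~1.9]{BP15}. It was recently proved, with exponential tail
bounds, by Gorin \cite{Gor26}.

The purpose of this paper is to derive Gorin's theorem by a shorter route, which
also makes the bounds uniform in the parameters $(\alpha_i)$, $(\beta_j)$.

\subsection{The measures and the main result}
We keep the notation of \cite{Gor26}. Throughout, $0\le q,t<1$ and
$\theta=(1-t)/(1-q)$. The set of Young diagrams with $n$ boxes is $\Y_n$. The rows of
a diagram $\lambda$ have lengths $\lambda_i$, and its columns have lengths
$\lambda'_j$. In the real algebra $\Lambda$ of symmetric functions we consider the
power sums $p_r$ and the Macdonald basis $P_\lambda=P_\lambda(\cdot;q,t)$ of
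\cite[Chapter~VI]{Mac95}. The expansion
\begin{equation}\label{eq:dimension}
 p_1^n=\sum_{\lambda\in\Y_n}\ddim(\lambda)P_\lambda
\end{equation}
defines positive coefficients $\ddim(\lambda)$.

Take summable sequences $\alpha_1\ge\alpha_2\ge\dots\ge0$ and
$\beta_1\ge\beta_2\ge\dots\ge0$, and a number $\gamma\ge0$. The
\emph{specialization} $\rho=(\alpha;\beta;\gamma)$ is the unital homomorphism
$\Lambda\to\R$, $f\mapsto f(\rho)$, given by
\begin{equation}\label{eq:power-sums}
 p_1(\rho)=\sum_i\alpha_i+\sum_j\beta_j+\gamma,\qquad
 p_r(\rho)=\sum_i\alpha_i^r+(-1)^{r-1}\theta^r\frac{1-q^r}{1-t^r}\sum_j\beta_j^r,
 \quad r\ge2.
\end{equation}
These are precisely the homomorphisms that are nonnegative on all $P_\lambda$
\cite[Theorem~1.4]{Mat19}, and we call them \emph{Macdonald-nonnegative}. If $\rho$ is
\emph{normalized}, meaning that $p_1(\rho)=1$, then by \eqref{eq:dimension}
\begin{equation}\label{eq:measure}
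 M_n^\rho(\lambda)=\ddim(\lambda)P_\lambda(\rho),\qquad \lambda\in\Y_n,
\end{equation}
is a probability measure, known as the \emph{coherent measure}.

\begin{theorem}\label{thm:main}
Let $0\le q,t<1$ and $\eps>0$. There is a constant $C=C(q,t,\eps)$ such that, for
every normalized Macdonald-nonnegative specialization $\rho=(\alpha;\beta;\gamma)$
and every $n\ge1$,
\begin{equation}\label{eq:main}
 M_n^\rho\left[\max\left(\sup_{i\ge1}\left|\frac{\lambda_i}{n}-\alpha_i\right|,\,
 \sup_{j\ge1}\left|\frac{\lambda'_j}{n}-\beta_j\right|\right)>\eps\right]
 \le Ce^{-\eps^2n/8}.
\end{equation}
\end{theorem}

This contains \cite[Theorem~1.1]{Gor26}, where the right-hand side is $Ce^{-cn}$ with
$C$ and $c$ allowed to depend on $\rho$. Since the bound is summable in $n$, the
convergence $\lambda_i/n\to\alpha_i$, $\lambda'_j/n\to\beta_j$ holds almost surely
under any coupling of the measures $M_n^\rho$.

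\subsection{Related work}

\subsubsection{Schur and Hall--Littlewood cases}
For $q=t$ the measure \eqref{eq:measure} is the law of the Robinson--Schensted--Knuth
shape of a random word \cite{KV86}, and fluctuations are understood as well
\cite{Buf12,Mel12}. If, moreover, $\rho$ consists of finitely many $\alpha$
parameters, then exponential bounds can be obtained by comparing a Schur polynomial
with its leading monomial, as in Keyl and Werner \cite{KW01}. In the same setting,
O'Donnell and Wright \cite{OW17} proved estimates for the rows that are uniform in
the number of parameters. For $q=0$ the law of large numbers goes back to a
conjecture of Vershik and Kerov \cite{VK07} on triangular matrices over finite
fields. Borodin \cite{Bor99} treated uniformly random matrices, and Bufetov and
Petrov \cite{BP15} treated all specializations with $\gamma=0$.

\subsubsection{The general case}
The only earlier proof for all $q,t$ that we know of is that of \cite{Gor26}. It
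proceeds through a succession of cases: the Plancherel specialization $(0;0;1)$,
specializations with no $\alpha$ parameters, with finitely many, and with infinitely
many. The cases are linked by a binomial coupling and by a monomial estimate for skew
Macdonald polynomials.

We take from \cite{Gor26} the probabilistic outline: apply \eqref{eq:dimension} to an
exponentially tilted specialization, use Markov's inequality, and finish by
transposition and a union bound. Two smaller points are also anticipated there. The
factors $b_\lambda(i,j)$ of \eqref{eq:b} below are bounded along a row in
\cite[Lemma~4.1]{Gor26}, and the first row is deleted, for the Plancherel
specialization, in \cite[Lemma~4.2]{Gor26}. No result of \cite{Gor26} is assumed in
what follows.

\subsubsection{Pole removal}
Splitting off the largest $\alpha$ parameter with the help of the Pieri rule is the
``pole removal'' step in Matveev's classification \cite[Section~4]{Mat19}, which in
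turn develops an argument of Aissen, Schoenberg, and Whitney \cite{ASW52}. Our main
inequality may be regarded as a non-asymptotic counterpart of that step.

\subsection{The proof}
Let $\bar\lambda=(\lambda_2,\lambda_3,\dots)$ be $\lambda$ without its first row, and
let $\bar\rho$ be $\rho$ without $\alpha_1$. We show in
Proposition~\ref{prop:deletion} that, for normalized $\rho$ and any $\delta>0$,
\begin{equation}\label{eq:intro-deletion}
 \alpha_1^{\lambda_1}P_{\bar\lambda}(\bar\rho)\le P_\lambda(\rho)
 \le K(\alpha_1+\delta)^{\lambda_1}P_{\bar\lambda}(\bar\rho),
 \qquad K=K(q,t,\delta).
\end{equation}
The reason is that the inequalities
$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$ can be read in two ways. They say
that $\mu$ is obtained from $\lambda$ by removing a horizontal strip, so that $\mu$
appears in the branching rule for $P_\lambda$. They also imply that $\mu$ is obtained
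from $\bar\lambda$ by adding a horizontal strip, so that $\mu$ appears in the Pieri
rule for $P_{\bar\lambda}$. The two coefficients of $P_\mu$ agree up to a bounded
factor, and the Pieri sum can be evaluated.

The lower bound in \eqref{eq:intro-deletion} holds with any parameter in place of
$\alpha_1$, not only the largest one. We can therefore strip off $k$ rows by the upper
bound, multiply the $k$th parameter by $e^s$, and put the rows back by the lower
bound. This estimates $\E e^{s\lambda_k}$ for both signs of $s$. The remaining
parameters are carried along unchanged, which is why no case analysis, coupling,
truncation, or estimate of $\ddim(\lambda)$ is needed.

\subsection{Organization of the paper}
Section~\ref{sec:preliminaries} collects standard facts on Macdonald functions.
Section~\ref{sec:deletion} proves the row deletion inequality, and
Section~\ref{sec:concentration} deduces Theorem~\ref{thm:main}.

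\section{Macdonald symmetric functions and their specializations}
\label{sec:preliminaries}

\subsection{Notations}
We use the convention $0^0=1$ and set $(t;q)_\infty=\prod_{a\ge0}(1-tq^a)\in(0,1]$.
The relation $\mu\prec\lambda$ means that
$\lambda_1\ge\mu_1\ge\lambda_2\ge\mu_2\ge\cdots$. Equivalently, $\lambda/\mu$ is a
horizontal strip, that is, $\lambda'_j-\mu'_j\in\{0,1\}$ for all $j$. For a box
$(i,j)\in\lambda$, and for a column $j$, put
\begin{equation}\label{eq:b}
 b_\lambda(i,j)=\frac{1-q^{\lambda_i-j}\,t^{\lambda'_j-i+1}}
                     {1-q^{\lambda_i-j+1}\,t^{\lambda'_j-i}}>0,
 \qquad
 B_j(\lambda)=\prod_{i=1}^{\lambda'_j}b_\lambda(i,j).
\end{equation}
The functions $g_r\in\Lambda$ are defined by
\begin{equation}\label{eq:g}
 \sum_{r\ge0}g_rz^r=\exp\left(\sum_{r\ge1}\frac{1-t^r}{1-q^r}\,\frac{p_rz^r}{r}\right).
\end{equation}
The branching rule \cite[VI.($7.9'$), ($7.14'$)]{Mac95} and the Pieri rule
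\cite[VI.(6.24)]{Mac95} state that
\begin{align}
 P_\lambda(x,x_1,x_2,\dots)
 &=\sum_{\mu:\,\mu\prec\lambda}\psi_{\lambda/\mu}\,x^{|\lambda|-|\mu|}
   P_\mu(x_1,x_2,\dots),\label{eq:branching}\\
 g_rP_\nu&=\sum_{\mu:\,\nu\prec\mu,\ |\mu|-|\nu|=r}\varphi_{\mu/\nu}\,P_\mu,
 \label{eq:pieri}
\end{align}
where the coefficients are the positive numbers
\begin{equation}\label{eq:coefficients}
 \psi_{\lambda/\mu}=\prod_{j:\,\lambda'_j=\mu'_j}\frac{B_j(\mu)}{B_j(\lambda)},
 \qquad
 \varphi_{\mu/\nu}=\prod_{j:\,\mu'_j>\nu'_j}\frac{B_j(\mu)}{B_j(\nu)}.
\end{equation}
In \cite[VI.(6.24)]{Mac95} the product for $\psi_{\lambda/\mu}$ is further restricted
to the rows that meet $\lambda/\mu$. This gives the same number, because
$b_\mu(i,j)=b_\lambda(i,j)$ whenever $\mu_i=\lambda_i$ and $\mu'_j=\lambda'_j$. Since
$g_1=\theta p_1$, the positivity of $\ddim(\lambda)$ follows from \eqref{eq:pieri}.

\subsection{Nonnegative specializations}
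Of the classification we use only the easy direction: for every triple
$\tau=(\alpha;\beta;\gamma)$ as in \eqref{eq:power-sums}, normalized or not, and every
$\mu$,
\begin{equation}\label{eq:positivity}
 P_\mu(\tau)\ge0.
\end{equation}
See \cite[Proposition~2.2.2]{BC14}, where our $\theta\beta_j$ and $\theta\gamma$ are
called $\beta_j$ and $\gamma$. For $x\ge0$, let $x\sqcup\tau$ be the triple obtained by
inserting $x$ among the $\alpha$ parameters of $\tau$. Then
$p_r(x\sqcup\tau)=x^r+p_r(\tau)$, so specializing \eqref{eq:branching} gives
\begin{equation}\label{eq:specialized-branching}
 P_\lambda(x\sqcup\tau)=\sum_{\mu:\,\mu\prec\lambda}
 \psi_{\lambda/\mu}\,x^{|\lambda|-|\mu|}P_\mu(\tau).
\end{equation}

\begin{lemma}\label{lem:g}
If $\tau=(\alpha;\beta;\gamma)$, $\delta>0$, and $y\ge\alpha_1+\delta$, then
$\sum_{r\ge0}g_r(\tau)y^{-r}\le\exp\bigl(\theta p_1(\tau)/\delta\bigr)$.
\end{lemma}

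\begin{proof}
Substituting \eqref{eq:power-sums} into \eqref{eq:g}, we find
\[
 \sum_{r\ge0}g_r(\tau)z^r=e^{\theta\gamma z}\prod_j(1+\theta\beta_jz)\,
 \exp\left(\sum_i\sum_{r\ge1}\frac{1-t^r}{r(1-q^r)}(\alpha_iz)^r\right).
\]
All series on the right have nonnegative coefficients, so we may set $z=1/y$. As
$1-t^r\le r(1-t)$ and $1-q^r\ge1-q$, the fraction is at most $\theta$. Hence the
logarithm of the right-hand side is at most
\[
 \theta\left(\frac{\gamma}{y}+\sum_j\frac{\beta_j}{y}
 +\sum_i\frac{\alpha_i}{y-\alpha_i}\right)\le\frac{\theta p_1(\tau)}{\delta}.
 \qedhere
\]
\end{proof}

\subsection{Transposition}
The next standard symmetry (cf.\ \cite[Lemma~2.1]{Gor26}) reduces columns to rows.

\begin{lemma}\label{lem:transposition}
Let $\rho=(\alpha;\beta;\gamma)$ be normalized, and let $\rho^\vee$ be the
specialization $(\beta;\alpha;\gamma)$ formed with $(t,q)$ in place of $(q,t)$. Then
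$M^\rho_{n;q,t}(\lambda)=M^{\rho^\vee}_{n;t,q}(\lambda')$.
\end{lemma}

\begin{proof}
Put $c_r=(-1)^{r-1}\theta^r\frac{1-q^r}{1-t^r}$, and let $\Omega$ be the automorphism
of $\Lambda$ with $\Omega p_r=c_rp_r$. In degree $n$ it is $\theta^n$ times Macdonald's
automorphism $\omega_{q,t}$, so it sends $P_\lambda(\cdot;q,t)$ to a multiple of
$P_{\lambda'}(\cdot;t,q)$ by \cite[VI.(5.1)]{Mac95}. It also fixes $p_1$. Applying
$\Omega$ to \eqref{eq:dimension} and matching terms, we get
\[
 \Omega\bigl(\ddim(\lambda)P_\lambda(\cdot;q,t)\bigr)
 =\tdim(\lambda')P_{\lambda'}(\cdot;t,q).
\]
Exchanging $q$ and $t$ inverts $c_r$, so \eqref{eq:power-sums} gives
$c_rp_r(\rho^\vee)=p_r(\rho)$ for all $r\ge1$. Thus $(\Omega f)(\rho^\vee)=f(\rho)$ for
all $f\in\Lambda$, and it remains to evaluate the last display at $\rho^\vee$.
\end{proof}

\section{Deleting the first row}\label{sec:deletion}

We first compare the coefficients of the two rules. Recall that
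$\bar\lambda=(\lambda_2,\lambda_3,\dots)$.

\begin{lemma}\label{lem:comparison}
We have $\bar\lambda\prec\lambda$ and $\psi_{\lambda/\bar\lambda}=1$. If
$\mu\prec\lambda$, then $\bar\lambda\prec\mu$ and
\[
 \psi_{\lambda/\mu}\le\frac{\varphi_{\mu/\bar\lambda}}{(t;q)_\infty}.
\]
\end{lemma}

\begin{proof}
Both interlacing claims are immediate from the definition of $\prec$. For
$j\le\lambda_1$, column $j$ of $\bar\lambda$ has length $\lambda'_j-1$. Hence, among
the columns $j\le\lambda_1$, those that miss $\lambda/\mu$ are exactly those that meet
$\mu/\bar\lambda$. Call this set of columns $J$. The columns $j>\lambda_1$ are empty in
all three diagrams, so \eqref{eq:coefficients} reads
\[
 \psi_{\lambda/\mu}=\prod_{j\in J}\frac{B_j(\mu)}{B_j(\lambda)},\qquad
 \varphi_{\mu/\bar\lambda}=\prod_{j\in J}\frac{B_j(\mu)}{B_j(\bar\lambda)}.
\]
For $\mu=\bar\lambda$ the set $J$ is empty, which gives $\psi_{\lambda/\bar\lambda}=1$.
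In general, \eqref{eq:b} shows that $b_\lambda(i+1,j)=b_{\bar\lambda}(i,j)$, so that
$B_j(\lambda)=b_\lambda(1,j)B_j(\bar\lambda)$ for $j\le\lambda_1$. It also shows that
$b_\lambda(1,j)\ge1-tq^{\lambda_1-j}$. Therefore
\[
 \frac{\varphi_{\mu/\bar\lambda}}{\psi_{\lambda/\mu}}=\prod_{j\in J}b_\lambda(1,j)
 \ge\prod_{j\in J}\bigl(1-tq^{\lambda_1-j}\bigr)\ge(t;q)_\infty.\qedhere
\]
\end{proof}

For $\delta>0$, define
\begin{equation}\label{eq:K}
 K=K(q,t,\delta)=\frac{e^{\theta/\delta}}{(t;q)_\infty}\ge1.
\end{equation}

\begin{proposition}\label{prop:deletion}
For every Macdonald-nonnegative specialization $\tau$, every $x\ge0$, and every
$\lambda$,
\begin{equation}\label{eq:lower}
 P_\lambda(x\sqcup\tau)\ge x^{\lambda_1}P_{\bar\lambda}(\tau).
\end{equation}
If, in addition, $p_1(\tau)\le1$ and no $\alpha$ parameter of $\tau$ exceeds $x$, then
for every $\delta>0$
\begin{equation}\label{eq:upper}
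 P_\lambda(x\sqcup\tau)\le K(x+\delta)^{\lambda_1}P_{\bar\lambda}(\tau).
\end{equation}
\end{proposition}

\begin{proof}
The terms of \eqref{eq:specialized-branching} are nonnegative by
\eqref{eq:positivity}. Keeping only the term $\mu=\bar\lambda$ proves
\eqref{eq:lower}.

For \eqref{eq:upper}, increase $x$ to $y=x+\delta$ on the right-hand side of
\eqref{eq:specialized-branching}, and write
$|\lambda|-|\mu|=\lambda_1-(|\mu|-|\bar\lambda|)$. Then apply
Lemma~\ref{lem:comparison} and extend the sum to all $\mu$ with $\bar\lambda\prec\mu$,
which only adds nonnegative terms. By the Pieri rule \eqref{eq:pieri}, this gives
\[
 P_\lambda(x\sqcup\tau)
 \le\frac{y^{\lambda_1}}{(t;q)_\infty}\sum_{\mu:\,\bar\lambda\prec\mu}
   \varphi_{\mu/\bar\lambda}\,y^{-(|\mu|-|\bar\lambda|)}P_\mu(\tau)
 =\frac{y^{\lambda_1}}{(t;q)_\infty}\,P_{\bar\lambda}(\tau)\sum_{r\ge0}g_r(\tau)y^{-r}.
\]
The last sum is at most $e^{\theta/\delta}$ by Lemma~\ref{lem:g}.
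\end{proof}

\section{Exponential concentration and the law of large numbers}
\label{sec:concentration}

\subsection{Exponential moments of a row}
The following bound compares $\lambda_k$ with a binomial variable with parameters $n$
and $\alpha_k$.

\begin{proposition}\label{prop:moment}
Let $\rho=(\alpha;\beta;\gamma)$ be normalized. For all $n,k\ge1$, $\delta>0$, and
$s\in\R$,
\begin{equation}\label{eq:moment}
 \E_{M_n^\rho}\,e^{s\lambda_k}
 \le K^k\bigl(1+\alpha_k(e^s-1)+\delta(k-1+e^s)\bigr)^n.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu=(\lambda_{k+1},\lambda_{k+2},\dots)$ and
$\tau=(\alpha_{k+1},\alpha_{k+2},\dots;\beta;\gamma)$. Remove
$\alpha_1,\dots,\alpha_k$ from $\rho$ in this order. At each step the removed parameter
is the largest remaining one and $p_1$ stays at most $1$, so $k$ applications of
\eqref{eq:upper} give
\[
 P_\lambda(\rho)\le K^k\prod_{i=1}^k(\alpha_i+\delta)^{\lambda_i}\,P_\nu(\tau).
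\]
Now put $x_i=\alpha_i+\delta$ for $i<k$ and $x_k=e^s(\alpha_k+\delta)$, and let
$\sigma=x_1\sqcup\dots\sqcup x_k\sqcup\tau$. The bound \eqref{eq:lower} requires no
ordering of the parameters, and $k$ applications of it give
\[
 P_\lambda(\sigma)\ge\prod_{i=1}^kx_i^{\lambda_i}\,P_\nu(\tau)
 =e^{s\lambda_k}\prod_{i=1}^k(\alpha_i+\delta)^{\lambda_i}\,P_\nu(\tau).
\]
Hence $e^{s\lambda_k}P_\lambda(\rho)\le K^kP_\lambda(\sigma)$. Multiply by
$\ddim(\lambda)$ and sum over $\lambda\in\Y_n$. By \eqref{eq:dimension}, we obtain
$\E_{M_n^\rho}e^{s\lambda_k}\le K^kp_1(\sigma)^n$. Finally,
$p_1(\sigma)=1+\alpha_k(e^s-1)+\delta(k-1+e^s)$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The event in \eqref{eq:main} is empty for $\eps\ge1$, so let $\eps<1$. Set
\[
 m=\lfloor1/\eps\rfloor,\qquad \delta=\frac{\eps^2}{8(m+2)}.
\]
Both $\lambda_k/n$ and $\alpha_k$ lie in $[0,1/k]$, so they can differ by more than
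$\eps$ only if $k\le m$. Fix such a $k$. For $|s|\le1$ we have $e^s-1\le s+s^2$ and
$e^s\le3$. Together with $1+u\le e^u$, this turns \eqref{eq:moment} into
\[
 \E_{M_n^\rho}\,e^{s(\lambda_k-\alpha_kn)}
 \le K^ke^{n(s^2+(k+2)\delta)}\le K^me^{n(s^2+\eps^2/8)}.
\]
Markov's inequality with $s=\eps/2$ and with $s=-\eps/2$ yields
\[
 M_n^\rho\bigl[|\lambda_k-\alpha_kn|>\eps n\bigr]
 \le2K^me^{n(\eps^2/4+\eps^2/8-\eps^2/2)}=2K^me^{-\eps^2n/8}.
\]
By Lemma~\ref{lem:transposition}, the same bound holds for $|\lambda'_k-\beta_kn|$ with
$K(t,q,\delta)$ in place of $K$, and again only $k\le m$ matters. Adding these $2m$
bounds proves \eqref{eq:main} with
\[
 C=2m\bigl(K(q,t,\delta)^m+K(t,q,\delta)^m\bigr),
\]
which depends only on $q$, $t$, and $\eps$.
\end{proof}

\begin{thebibliography}{ASW52}

\bibitem[ASW52]{ASW52}
M.~Aissen, I.~J. Schoenberg, and A.~M. Whitney, \emph{On the generating functions of
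totally positive sequences.~I}, J. Analyse Math. \textbf{2} (1952), 93--103.

\bibitem[Bor99]{Bor99}
A.~Borodin, \emph{The law of large numbers and the central limit theorem for the Jordan
normal form of large triangular matrices over a finite field}, J. Math. Sci.
\textbf{96} (1999), 3455--3471.

\bibitem[BC14]{BC14}
A.~Borodin and I.~Corwin, \emph{Macdonald processes}, Probab. Theory Related Fields
\textbf{158} (2014), 225--400. Numbering as in arXiv:1111.4408.

\bibitem[Buf12]{Buf12}
A.~Bufetov, \emph{The central limit theorem for extremal characters of the infinite
symmetric group}, Funct. Anal. Appl. \textbf{46} (2012), 83--93.

\bibitem[BP15]{BP15}
A.~Bufetov and L.~Petrov, \emph{Law of large numbers for infinite random matrices over
a finite field}, Selecta Math. (N.S.) \textbf{21} (2015), 1271--1338; arXiv:1402.1772.

\bibitem[Edr52]{Edr52}
A.~Edrei, \emph{On the generating functions of totally positive sequences.~II},
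J. Analyse Math. \textbf{2} (1952), 104--109.

\bibitem[Gor26]{Gor26}
V.~Gorin, \emph{A law of large numbers for Macdonald coherent measures}, preprint
(2026), arXiv:2609.14217.

\bibitem[Ker92]{Ker92}
S.~V. Kerov, \emph{Generalized Hall--Littlewood symmetric functions and orthogonal
polynomials}, Representation Theory and Dynamical Systems, Adv. Soviet Math., vol.~9,
Amer. Math. Soc., 1992, pp.~67--94.

\bibitem[KV86]{KV86}
S.~V. Kerov and A.~M. Vershik, \emph{The characters of the infinite symmetric group and
probability properties of the Robinson--Schensted--Knuth algorithm}, SIAM J. Algebraic
Discrete Methods \textbf{7} (1986), 116--124.

\bibitem[KW01]{KW01}
M.~Keyl and R.~F. Werner, \emph{Estimating the spectrum of a density operator},
Phys. Rev. A \textbf{64} (2001), 052311.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford
University Press, 1995.

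\bibitem[Mat19]{Mat19}
K.~Matveev, \emph{Macdonald-positive specializations of the algebra of symmetric
functions: Proof of the Kerov conjecture}, Ann. of Math. (2) \textbf{189} (2019),
277--316; arXiv:1711.06939.

\bibitem[M\'el12]{Mel12}
P.-L. M\'eliot, \emph{Fluctuations of central measures on partitions}, Proceedings of
FPSAC 2012, Discrete Math. Theor. Comput. Sci. Proc., 2012.

\bibitem[OW17]{OW17}
R.~O'Donnell and J.~Wright, \emph{Efficient quantum tomography II}, Proceedings of
STOC 2017, pp.~962--974; arXiv:1612.00034.

\bibitem[Tho64]{Tho64}
E.~Thoma, \emph{Die unzerlegbaren, positiv-definiten Klassenfunktionen der abz\"ahlbar
unendlichen, symmetrischen Gruppe}, Math. Z. \textbf{85} (1964), 40--61.

\bibitem[VK81]{VK81}
A.~M. Vershik and S.~V. Kerov, \emph{Asymptotic theory of characters of the symmetric
group}, Funct. Anal. Appl. \textbf{15} (1981), 246--255.

\bibitem[VK07]{VK07}
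A.~M. Vershik and S.~V. Kerov, \emph{Four drafts on the representation theory of the
group of infinite matrices over a finite field}, J. Math. Sci. \textbf{147} (2007),
7129--7144.

\end{thebibliography}

\end{document}
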